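\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\iso}{\cong}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic polytopes and unprojection]{On the unprojection structure of
Stanley--Reisner rings of cyclic polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(d,m)$ be the boundary complex of the cyclic $d$-polytope with $m$
vertices. B\"ohm and Papadakis proved that a Kustin--Miller unprojection
produces the Stanley--Reisner ring of $\Delta(d,m+1)$ from those of
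$\Delta(d,m)$ and $\Delta(d-2,m-1)$. We give a short proof. For even $d$ the
unprojection homomorphism is obtained by counting edges of a cycle, and the
theorem for odd $d$ follows by a flat base change.
\end{abstract}

\maketitle

\section{Introduction}

Stanley--Reisner rings of simplicial polytopes provide explicit Gorenstein
rings of arbitrarily high codimension. One way to understand such rings is to
build them up one codimension at a time. The unprojection of Kustin and Miller
\cite{KM}, in the form given to it by Papadakis and Reid \cite{PR}, does this:
it adjoins to a Gorenstein ring a rational function with a pole along a
Gorenstein subscheme of codimension $1$. The definition is recalled in
Subsection~\ref{subs!unprojection}.

B\"ohm and Papadakis applied unprojection to stellar subdivisions in \cite{BP2}
and to cyclic polytopes in \cite{BP}. Write $\Delta(d,m)$ for the boundary
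complex of the cyclic $d$-polytope with $m$ vertices. The main result of the
latter paper \cite[Theorems~3.3 and~4.4]{BP} starts from polynomial extensions
of $k[\Delta(d,m)]$ and $k[\Delta(d-2,m-1)]$, and identifies
$k[\Delta(d,m+1)]$ with the quotient of their unprojection by a regular
sequence of variables. We reprove it here as Theorems~\ref{thm!even}
and~\ref{thm!odd}, with the same ideals, homomorphisms and gradings.

The proof in \cite{BP} describes $\Delta(d,m)$ through its nonfaces. It rests
on two case analyses of monomials \cite[Lemmas~3.1 and~3.5]{BP}, constructs the
unprojection homomorphism in a total quotient ring, and deduces regularity from
the theorem that unprojection rings are Gorenstein. We work with the faces
instead. A face of $\Delta(2n,m)$ is a set covered by at most $n$ edges of the
$m$-cycle, and the unprojection homomorphism exists because such a cover either
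uses the edge $\{m,1\}$ or has to cover $1$ and $m$ separately. Regularity is
read off from the equations, so the Gorenstein property of unprojection rings
is not needed. The construction for odd $d$ turns out to be a flat base change
of the one for $d-1$. The cases $d=2$, $d=3$ and $m=d+1$, which have their own
subsections in \cite{BP}, are covered by the same argument.

Several ingredients are known. The face criterion of Lemma~\ref{lem!faces} is
Shephard's extension \cite{Sh} of Gale's evenness condition \cite{Ga}. The
description of $\Delta(2n,m)$ by a cycle in Lemma~\ref{lem!cycle} appears in
work of Sturmfels and Sullivant \cite[Example~3.5]{SS}, see also Frick
\cite[Section~5]{Fr}. The substitution relating odd and even dimensions,
known as a simplicial wedge, is taken in \cite{BP} from
\cite[Exercise~5.2.18]{BH}, and its flatness is used there to compare Betti
numbers. We prove these facts below, since each takes only a few lines. The
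degree argument by which we recognize a generator of the $\Hom$ module is the
one in \cite{BP}.

Section~\ref{sec!even} treats even $d$ and Section~\ref{sec!odd} odd $d$.
Section~\ref{sec!interpretation} interprets the unprojection homomorphism in
terms of facets. For the application of the main theorem to minimal free
resolutions we refer to \cite[Section~6]{BP}.

\section{Preliminaries}

Throughout, $k$ is a field, all variables have degree $1$, and
$[m]=\{1,\dots,m\}$. For $W\subset[m]$ put $x_W=\prod_{j\in W}x_j$. If $\Delta$
is a simplicial complex on $[m]$, its Stanley--Reisner ideal is
$(x_W\mid W\notin\Delta)$, and $k[\Delta]$ is the quotient of
$k[x_1,\dots,x_m]$ by this ideal. An ideal keeps its name when it is extended
to a ring with more variables or to a quotient ring.

Following \cite{BP}, we let $I_{r,p,q}$ be the ideal generated by the $x_V$,
where $V\subset\{p,\dots,q\}$ consists of $r$ integers, no two of them
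consecutive. In particular $I_{0,p,q}=(1)$, also when $p>q$.

We use the following standard fact \cite[Section~5.6]{BH}. If $\Delta$ is the
boundary complex of a simplicial $d$-polytope, then $k[\Delta]$ is Gorenstein
of dimension $d$, with graded canonical module $k[\Delta]$. Hence a polynomial
ring $B$ in $r$ variables over $k[\Delta]$ is Gorenstein, with
\begin{equation}\label{eqn!omega}
   \dim B=d+r,\qquad \omega_B\iso B(-r).
\end{equation}

\subsection{Cyclic polytopes}

Let $2\le d<m$ and choose real numbers $t_1<\dots<t_m$. The convex hull of the
points $(t_j,t_j^2,\dots,t_j^d)$ is a simplicial $d$-polytope, the cyclic
polytope. The vertex sets of its proper faces, including the empty one, form
the complex $\Delta(d,m)$ on $[m]$. We write $I_{d,m}$ for its Stanley--Reisner
ideal. For $m=d+1$ the polytope is a simplex and $I_{d,m}=(x_1\cdots x_m)$.

Let $W\subsetneq[m]$. A \emph{run} of $W$ is a maximal set of consecutive
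integers in $W$, and it is \emph{inner} if it contains neither $1$ nor $m$. Let
$e(W)$ be the number of elements of $W$ outside the inner runs, and let $s(W)$
be the sum of $\lceil \#X/2\rceil$ over the inner runs $X$.

\begin{lemma}\label{lem!faces}
A set $W\subsetneq[m]$ is a face of $\Delta(d,m)$ if and only if
$e(W)+2s(W)\le d$.
\end{lemma}

\begin{proof}
Being a face means that some real polynomial $g$ of degree at most $d$ vanishes
at $t_j$ for $j\in W$ and is positive at $t_j$ for $j\notin W$. Write
$g=h\prod_{j\in W}(t-t_j)$. Positivity prescribes the sign of $h$ at each $t_j$
with $j\notin W$, and two successive signs differ exactly when an inner run of
odd size lies between them. The least possible degree of $h$ is therefore the
number of such runs. Adding $\#W$ gives $e(W)+2s(W)$.
\end{proof}

\subsection{Kustin--Miller unprojection}\label{subs!unprojection}

Let $A$ be a standard graded Gorenstein $k$-algebra and $J\subset A$ a
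homogeneous ideal of codimension $1$ with $A/J$ Gorenstein. Write
$i\colon J\to A$ for the inclusion. If $i$ and $\phi$ generate $\Hom_A(J,A)$,
then
\[
    S=A[T]/(Tu-\phi(u)\mid u\in J)
\]
is the \emph{Kustin--Miller unprojection ring} of $J\subset A$
\cite[Section~1]{PR}.

Suppose that $\omega_A\iso A(-1)$ and $\omega_{A/J}\iso(A/J)(-2)$. Applying
$\Hom_A(-,A)$ to $0\to J\to A\to A/J\to0$ and using
$\Ext^1_A(A/J,\omega_A)\iso\omega_{A/J}$ \cite[Proposition~3.6.12]{BH} gives
\begin{equation}\label{eqn!adjunction}
    \Hom_A(J,A)/Ai\iso(A/J)(-1).
\end{equation}
Every nonzero element of degree $1$ generates the right hand side. So in this
situation we may take for $\phi$ any homomorphism of degree $1$ which is not a
multiple of $i$.

\section{The main theorem for $d$ even}\label{sec!even}

In this section $d=2n\ge2$ and $m\ge d+1$. The \emph{$m$-cycle} is the graph
with edges $\{1,2\},\dots,\{m-1,m\},\{m,1\}$. A set of vertices is
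\emph{independent} if it contains no edge, and is \emph{covered} by some edges
if it lies in their union. Covering an independent set of size $r$ takes at
least $r$ edges.

\begin{lemma}\label{lem!cycle}
{\rm(a)} A set $W\subset[m]$ is a face of $\Delta(d,m)$ if and only if it is
covered by at most $n$ edges of the $m$-cycle.

{\rm(b)} If $m\ge d+2$, then $I_{d,m}$ is generated by the $x_V$ with $V$
independent of size $n+1$. In other words,
$I_{d,m}=(I_{n+1,1,m-1},I_{n+1,2,m})$.
\end{lemma}

\begin{proof}
Let $W\ne[m]$. The subgraph induced on $W$ is a disjoint union of paths, which
we call the \emph{arcs} of $W$. They are the inner runs and, if $e(W)>0$, one
arc of size $e(W)$. Thus Lemma~\ref{lem!faces} says that
\begin{equation}\label{eqn!arcs}
   W\in\Delta(2n,m)\iff
   \sum_{X\text{ arc of }W}\lceil\#X/2\rceil\le n.
\end{equation}
An arc $X$ is covered by $\lceil\#X/2\rceil$ edges and contains an independent
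set of that size. So the sum in \eqref{eqn!arcs} is both the least number of
edges covering $W$ and the largest size of an independent subset of $W$.
It remains to consider the nonface $[m]$. It is not covered by $n$ edges, and
for $m\ge d+2$ it contains the independent set $\{2,4,\dots,2n+2\}$.
\end{proof}

Let $R=k[x_1,\dots,x_m,z]$, and define ideals of $R$ by
\[
   I=I_{d,m},\qquad P=I_{n,2,m-1},\qquad Q=I_{n-1,3,m-2},\qquad J=P+zQ.
\]
An independent set contains at most one of $1$ and $m$, so $I\subset P$ by
Lemma~\ref{lem!cycle}(b). This inclusion also holds for $m=d+1$, since
$x_2x_4\cdots x_{2n}\in P$.

Put $A=R/I$. The generators of $J$ correspond to the independent sets of size
$n$ in the cycle with vertices $z,x_2,\dots,x_{m-1}$. By
Lemma~\ref{lem!cycle}(b),
\[
   A= k[\Delta(d,m)][z],\qquad A/J\iso k[\Delta(d-2,m-1)][x_1,x_m],
\]
where for $d=2$ we read $k[\Delta(0,m-1)]$ as $k$. By \eqref{eqn!omega} both
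rings are Gorenstein, $J$ has codimension $1$ in $A$, and we have
$\omega_A\iso A(-1)$ and $\omega_{A/J}\iso(A/J)(-2)$.

The next lemma is proved in Subsection~\ref{subs!keyproof}.

\begin{lemma}\label{lem!homeven}
The formula $\phi(p+zq)=x_1x_mq$, for $p\in P$ and $q\in Q$, defines an element
$\phi$ of $\Hom_A(J,A)$. This module is generated by $i$ and $\phi$.
\end{lemma}

The unprojection ring of $J\subset A$ is therefore the graded algebra
\[
   S=R[T]/U,\qquad U=I+TP+(zT-x_1x_m)Q.
\]

\begin{theorem}\label{thm!even}
The variable $z$ is a nonzerodivisor on $S$, and
$S/(z)\iso k[\Delta(d,m+1)]$ as graded $k$-algebras.
\end{theorem}

\begin{proof}
Write $T=x_{m+1}$, and sort the independent sets of size $n+1$ in the
$(m+1)$-cycle. Those containing $m+1$ give the generators of $TP$. Those
containing both $1$ and $m$ give the generators of $x_1x_mQ$. The others are
the independent sets of size $n+1$ in the $m$-cycle. They give the generators
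of $I$, unless $m=d+1$, in which case there are none and $I\subset x_1x_mQ$.
Hence
\[
    I_{d,m+1}=I+TP+x_1x_mQ,
\]
and this is the ideal obtained from $U$ by setting $z=0$.

Now suppose that $g\in R[T]$ and
\[
    zg=h+Tp+(zT-x_1x_m)q,
\]
with $h,p,q$ in the ideals $I,P,Q$ of $R[T]$ respectively. The generators of
these three ideals do not involve $z$. We may thus move the terms of $h,p,q$
divisible by $z$ to the left hand side, which changes $g$ by an element of $U$,
and assume that $h,p,q$ do not involve $z$. Comparing coefficients gives
\[
    g=Tq,\qquad x_1x_mq=h+Tp\in P.
\]
No generator of $P$ involves $x_1$ or $x_m$, so $q\in P$ and
$g\in TP\subset U$.
\end{proof}

\begin{example}
For $d=4$ and $m=7$, the ideal $I$ is generated by the $7$ cyclic shifts of
$x_1x_3x_5$, while
\[
  P=(x_2x_4,\,x_2x_5,\,x_2x_6,\,x_3x_5,\,x_3x_6,\,x_4x_6),\qquad
  Q=(x_3,x_4,x_5).
\]
At $z=0$ the $7+6+3$ cubics generating $U$ become, up to sign, the $16$
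independent triples of the $8$-cycle.
\end{example}

\subsection{Proof of Lemma~\ref{lem!homeven}}\label{subs!keyproof}

We claim that
\begin{equation}\label{eqn!key}
    x_1x_m(P\cap Q)\subset I.
\end{equation}
The left hand side is a monomial ideal. The support $W$ of a monomial in it
contains $1$ and $m$, an independent set $V\subset\{2,\dots,m-1\}$ of size $n$,
and an independent set $V'\subset\{3,\dots,m-2\}$ of size $n-1$. A cover of $W$
which uses the edge $\{m,1\}$ needs $n$ further edges for $V$. Any other cover
uses both $\{1,2\}$ and $\{m-1,m\}$, and needs $n-1$ further edges for $V'$.
Either way there are at least $n+1$ edges, so $W$ is a nonface by
Lemma~\ref{lem!cycle}(a). This proves the claim.

Let $p\in P$ and $q\in Q$ satisfy $p+zq\in I$. Then $zq\in P$, hence
$q\in P\cap Q$, and \eqref{eqn!key} gives $x_1x_mq\in I$. So $\phi$ is a well
defined homomorphism, evidently of degree $1$.

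Finally, let $q$ be a monomial generator of $Q$. The support of
$\phi(zq)=x_1x_mq$ is covered by $\{m,1\}$ and $n-1$ other edges. Thus
$\phi(zq)$ is a nonzero element of $k[\Delta(d,m)]$, and so is not divisible by
$z$ in $A$. Therefore $\phi\notin Ai$, and by \eqref{eqn!adjunction} the
elements $i$ and $\phi$ generate $\Hom_A(J,A)$. \qed

\section{The main theorem for $d$ odd}\label{sec!odd}

In this section $d=2n+1\ge3$ and $m\ge d+1$.

\begin{prop}\label{prop!wedge}
The ideal $I_{d,m}$ is generated by the image of $I_{d-1,m-1}$ under the
substitution $x_1\mapsto x_1x_m$. In particular, for $m\ge d+2$,
\[
    I_{d,m}=(I_{n+1,2,m-1},\,x_1x_mI_{n,3,m-2}).
\]
\end{prop}

\begin{proof}
For $W\subset[m]$ let $W'=W\setminus\{m\}$ if $\{1,m\}\subset W$, and
$W'=W\setminus\{1,m\}$ otherwise. For $V\subset[m-1]$, the image of $x_V$
divides $x_W$ exactly when $V\subset W'$. So we must show that
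$W\in\Delta(d,m)$ if and only if $W'\in\Delta(2n,m-1)$.

If $W=[m]$, both are nonfaces. Otherwise $W'\neq[m-1]$, and the arcs of $W'$ in
the $(m-1)$-cycle are the inner runs of $W$ and, if $e(W)\ge2$, one arc of size
$e(W)-1$. By \eqref{eqn!arcs}, $W'$ is a face exactly when
$\lfloor e(W)/2\rfloor+s(W)\le n$. This is the condition
$e(W)+2s(W)\le 2n+1$ of Lemma~\ref{lem!faces}. The displayed formula now
follows from Lemma~\ref{lem!cycle}(b).
\end{proof}

Let $R=k[x_1,\dots,x_m,z_1,z_2]$ and $A=R/I$, where
\[
  I=I_{d,m},\qquad P=I_{n,2,m-2},\qquad Q=I_{n-1,3,m-3},\qquad J=P+z_1z_2Q.
\]
We mark with a subscript $0$ the objects attached in Section~\ref{sec!even} to
the pair $(d-1,m-1)$. Thus $R_0=k[x_1,\dots,x_{m-1},z]$ and $J_0=P+zQ$. Make
$R$ an $R_0$-algebra by
\[
   x_1\mapsto x_1x_m,\qquad z\mapsto z_1z_2,\qquad
   x_j\mapsto x_j\quad(2\le j\le m-1).
\]
Then $R$ is free over $R_0$, because $k[u,v]$ is free over $k[uv]$ with basis
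$1,u,v,u^2,v^2,\dots$. We have $J=J_0R$ and, by
Proposition~\ref{prop!wedge}, $I=I_0R$. In particular $I\subset J$. The same
proposition, applied to the ordered variables $z_1,x_2,\dots,x_{m-2},z_2$,
identifies $A/J$:
\[
  A=k[\Delta(d,m)][z_1,z_2],\qquad
  A/J\iso k[\Delta(d-2,m-1)][x_1,x_{m-1},x_m].
\]
For $d=3$ this holds directly if we read $k[\Delta(1,m-1)]$ as
$k[z_1,z_2]/(z_1z_2)$, the ring of the boundary of a segment. By
\eqref{eqn!omega} both rings are Gorenstein and $J$ has codimension $1$ in $A$.

\begin{lemma}\label{lem!homodd}
The formula $\phi(p+z_1z_2q)=x_1x_{m-1}x_mq$, for $p\in P$ and $q\in Q$,
defines an element $\phi$ of $\Hom_A(J,A)$. This module is generated by $i$ and
$\phi$.
\end{lemma}

\begin{proof}
Homomorphisms out of a finitely presented module commute with flat base change
\cite[Proposition~2.10]{Ei}, so
$\Hom_A(J,A)=\Hom_{A_0}(J_0,A_0)\otimes_{R_0}R$. Take $\phi=\phi_0\otimes1$ and
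apply Lemma~\ref{lem!homeven}.
\end{proof}

The unprojection ring of $J\subset A$ is therefore the graded algebra
\[
  S=R[T]/\bigl(I+TP+(z_1z_2T-x_1x_{m-1}x_m)Q\bigr)=S_0\otimes_{R_0}R.
\]

\begin{theorem}\label{thm!odd}
The variables $z_1,z_2$ form a regular sequence on $S$, and
$S/(z_1,z_2)\iso k[\Delta(d,m+1)]$ as graded $k$-algebras.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm!even} and flatness, $z_1z_2$ is a nonzerodivisor on $S$,
hence so is $z_1$. We saw in the proof of that theorem that $S_0/(z)$ is
defined by $I_{d-1,m}$, written in the variables $x_1,\dots,x_{m-1},T$. So
$S/(z_1)$ is the quotient of $k[x_1,\dots,x_m,T,z_2]$ by the image of this
ideal under $x_1\mapsto x_1x_m$. Proposition~\ref{prop!wedge}, applied to the
ordered variables $x_1,\dots,x_{m-1},T,x_m$, gives
\[
    S/(z_1)\iso k[\Delta(d,m+1)][z_2].
\]
Both assertions follow.
\end{proof}

\begin{remark}
Theorems~3.3 and~4.4 of \cite{BP} are the cases $d\ge4$, $m\ge d+2$ of
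Theorems~\ref{thm!even} and~\ref{thm!odd}; the integer called $a$ there is
$n+1$. In the remaining cases our ideals also agree with those of \cite{BP},
except for $d$ odd and $m=d+1$, where \cite{BP} chooses a different $J$.
\end{remark}

\section{Combinatorial interpretation of the proof}\label{sec!interpretation}

We return to the notation of Section~\ref{sec!even}. The irreducible components
of $\Spec A$ correspond to the facets of $\Delta(2n,m)$, and each facet is in
exactly one way a union of $n$ disjoint edges of the $m$-cycle. The count in
Subsection~\ref{subs!keyproof} divides the components into two kinds. If
$\{m,1\}$ is one of the $n$ edges, then $P$ vanishes on the component, and
$\phi$ acts there as multiplication by $x_1x_m/z$. If it is not, then $x_1x_mQ$
vanishes on the component, and $\phi$ acts as zero.

For $n=1$ this is the unprojection which \cite{BP2} associates to the stellar
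subdivision of the edge $\{m,1\}$ of a polygon. For larger $n$ the same edge of
the same polygon is subdivided, and the same function $x_1x_m/z$ is adjoined.
The only change is that the components are indexed by unions of $n$ disjoint
edges instead of single edges.

\end{document}
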